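\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathds{1}_{\{#1\}}}
\newcommand{\Ls}{\mathrm{L}}
\newcommand{\Ps}{\mathrm{P}}
\newcommand{\Wd}{\mathrm{W}_1^{(d)}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\rx}{\mathrm{x}}
\newcommand{\tl}{\tilde{\boldsymbol{\lambda}}}
\newcommand{\tPhi}{\tilde{\Phi}}
\newcommand{\LC}{L_{\mathrm{C}}}
\newcommand{\LLC}{L_{\mathrm{LC}}}
\newcommand{\LUSH}{L_{\mathrm{USH}}}
\newcommand{\Stab}{\mathcal{L}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
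\newtheorem{cor}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[defi]{Remark}

\title[Convergence rate of the multitype sticky particle dynamics]{A short proof of the optimal convergence rate of the multitype sticky particle approximation of diagonal hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Jourdain and Reygner~[Discrete Contin. Dyn. Syst., 2016] showed that the multitype sticky particle dynamics with $n$ particles per type solves one-dimensional diagonal hyperbolic systems with monotonic data up to an $\Ls^1$ error of order $(1+t)/n$. Their argument rests on a stability estimate, uniform in $n$, which is the subject of an earlier and much longer article. We give a short proof of both results. The stability estimate is obtained by linearising an explicit scheme with smoothed ranks, and bounding the adjoint recursion by one induction. The rate then follows by viewing $n$ particles as an approximate trajectory of a system with many more particles. The term of order $t/n$ is improved by a factor $4$, which makes it sharp.
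\end{abstract}

\maketitle

\section{Introduction}

Particles which travel on the line and merge when they meet provide a natural discretisation of nonlinear transport. Brenier and Grenier~\cite{bregre} showed that this Sticky Particle Dynamics (SPD) converges to the entropy solution of a scalar conservation law with monotonic data. Jourdain and Reygner~\cite{jr} built a Multitype Sticky Particle Dynamics (MSPD) which does the same for diagonal hyperbolic systems, the limit being a semigroup solution in the sense of Bianchini and Bressan~\cite{bianbres}. In~\cite[Theorems~3.1 and~4.4]{jr2} they proved that, with $n$ particles per type, the $\Ls^1$ error at time $t$ is at most a multiple of the initial error plus a term of order $t/n$. Updating the velocities only every $\Delta$ units of time adds a term of order $\Delta$.

For systems, their proof has two layers. The first is the $\Ls^1$ stability of the MSPD, uniformly in $n$ and for data of arbitrary size. It is imported from~\cite[Theorem~2.5.2]{jr}, where it results from a long pathwise analysis. The second compares $n$ particles with $2n$ particles through an auxiliary time discretisation, counts the collisions which this discretisation misses, and sums over dyadic scales.

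This article replaces both layers. In Section~\ref{s:error}, a telescoping sum bounds the distance between a stable scheme and a particle path by the time integral of the velocity error along the path. In Section~\ref{s:stab}, we construct a stable scheme by smoothing the ranks of the particles over the distance that two types are sure to gain on each other in one step. Two particles then interact during at most one step, and no discussion of the order or multiplicity of collisions is needed. In Section~\ref{s:rate}, we split each particle into $K$ identical pieces, observe that the velocity error is of order $1/n$ whatever $K$, and let $K \to +\infty$. The main result is Theorem~\ref{theo:rate}, which contains the two theorems of~\cite{jr2} with smaller constants.

Several of the ideas are classical. Lemma~\ref{lem:error} is a discrete form of the error formula for Lipschitz semigroups~\cite[Theorem~2.9]{bressan}. Differentiating along a path of initial data is the homotopy method of Bressan and Colombo~\cite{brecol}, used for large data by Baiti and Bressan~\cite{baibre}. The mechanism behind stability is that of~\cite{jr}: there are $O(n^2)$ crossings, and each passes a fraction $O(1/n)$ of the displacement of one particle to the other. The replication of particles comes from~\cite{jr2}. In the scalar case, the argument is close to Lucier's analysis~\cite{lucier} of the polygonal method of Dafermos~\cite{dafermos}. Our contribution is the smoothed scheme with its adjoint estimate, and the use of one error formula for all the comparisons.

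The rest of the introduction defines the dynamics and states the results that we borrow, namely the explicit formula for the SPD and the identification of the limit. No estimate from~\cite{jr} or~\cite{jr2} is used.

\subsection{SPD and convex hulls} Let $D_n := \{\rx \in \R^n : x_1 \leq \cdots \leq x_n\}$. For $\xi \in \R^n$, let $Q_\xi$ be the continuous function on $[0,1]$ which vanishes at $0$ and has slope $\xi_k$ on $[(k-1)/n,k/n]$. We denote by $\Pi\xi \in D_n$ the vector of slopes, on the same intervals, of the convex hull of $Q_\xi$, that is, of its largest convex minorant.

Under the SPD, $n$ particles of equal mass start from $\rx \in D_n$ with velocities $g \in \R^n$, and merge with conservation of momentum. Their positions at time $t$ are $\Pi(\rx+tg)$, see~\cite[Section~4]{bregre} and~\cite{natsav}. This dynamics is a flow~\cite[Section~3]{jr}:
\begin{equation}\label{eq:flow}
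  \forall s,t \geq 0, \qquad \Pi\big(\Pi(\rx+sg)+tg\big) = \Pi\big(\rx+(s+t)g\big).
\end{equation}

\subsection{MSPD and diagonal hyperbolic systems}

\subsubsection{Diagonal hyperbolic systems} Let $d \geq 1$, let $\bm = (m^1,\ldots,m^d) \in \Ps(\R)^d$ be a vector of probability measures, and write $H*m$ for the cumulative distribution function (CDF) of a measure $m$. We study the system
\begin{equation}\label{eq:syst}
  \partial_t u^\gamma + \lambda^\gamma(\bu)\partial_x u^\gamma = 0, \qquad u^\gamma(0,\cdot) = H*m^\gamma, \qquad \gamma \in \{1,\ldots,d\}.
\end{equation}
Throughout the article, the fields $\lambda^\gamma : [0,1]^d \to \R$ satisfy the two assumptions of~\cite{jr2}.
\begin{enumerate}[leftmargin=4em]
  \item[(LC)] For all $\gamma$, $\bu$ and $\bv$, $|\lambda^\gamma(\bu)-\lambda^\gamma(\bv)| \leq \LLC \sum_{\beta=1}^d |u^\beta-v^\beta|$.
  \item[(USH)] For all $\gamma < d$, $\inf \lambda^\gamma - \sup \lambda^{\gamma+1} \geq \LUSH > 0$.
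\end{enumerate}
We set $\LC := \max_\gamma \sup |\lambda^\gamma|$, so that $\LUSH \leq 2\LC$ when $d \geq 2$. When $d=1$, Assumption~(USH) is void and~\eqref{eq:syst} stands for the conservation law $\partial_t u + \partial_x \Lambda(u) = 0$ with $\Lambda' = \lambda^1$.

\subsubsection{Configurations and velocities} A particle is a symbol $p = \gamma:k$, with type $\gamma \in \{1,\ldots,d\}$ and index $k \in \{1,\ldots,n\}$. A configuration is an array $\x = (x_p) \in D_n^d$. For any array $\xi = (\xi_p)$, we put $\|\xi\|_1 := \frac1n\sum_p|\xi_p|$ and $\|\xi\|_\infty := \max_p |\xi_p|$, and we let $\Pi$ act on each type separately.

The word \emph{pair} always refers to two particles of different types. If the type of $p$ is lower than the type of $q$, the \emph{gap} of the pair is
\begin{equation*}
  \rho_{pq}(\x) = \rho_{qp}(\x) := x_q - x_p.
\end{equation*}
Lower types are faster, so a positive gap means that the pair has yet to cross. Given numbers $\sigma_{pq} = \sigma_{qp} \in [0,1]$ indexed by pairs, we define, for $p = \gamma:k$,
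\begin{equation*}
  \omega_p^\beta := \frac1n \sum_{q \text{ of type } \beta} \sigma_{pq} \quad \text{if $\beta<\gamma$}, \qquad \omega_p^\beta := \frac1n \sum_{q \text{ of type } \beta} (1-\sigma_{pq}) \quad \text{if $\beta>\gamma$},
\end{equation*}
and
\begin{equation*}
  V_p(\sigma) := n\int_{(k-1)/n}^{k/n} \lambda^\gamma(\omega_p^1,\ldots,\omega_p^{\gamma-1},v,\omega_p^{\gamma+1},\ldots,\omega_p^d)\,\dd v.
\end{equation*}
By Assumption~(LC),
\begin{equation}\label{eq:lipV}
  |V_p(\sigma)-V_p(\sigma')| \leq \frac{\LLC}{n}\sum_q |\sigma_{pq}-\sigma'_{pq}|,
\end{equation}
where $q$ runs over the $(d-1)n$ particles which form a pair with $p$. We call an array of velocities \emph{admissible} if its coordinates of type $\gamma$ lie in the interval $\lambda^\gamma([0,1]^d)$, for all $\gamma$. Every array $V(\sigma)$ is admissible. The velocities that~\cite{jr,jr2} assign to a configuration $\x$ are
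\begin{equation*}
  \tl(\x) := V(\sigma(\x)), \qquad \text{where} \quad \sigma_{pq}(\x) := \ind{\rho_{pq}(\x)>0}.
\end{equation*}
For this choice, $\omega_p^\beta$ is the scaled rank of $p$ among the particles of type $\beta$.

\subsubsection{MSPD and iterated TSPD} The MSPD started from $\x$ is given by $\Phi(\x;t) = \Pi(\x+t\tl(\x))$ until a positive gap reaches $0$. The velocities are then recomputed and the procedure starts again. Gaps decrease strictly (Lemma~\ref{lem:Pi}), so there are finitely many restarts and $\tl(\Phi(\x;t))$ is constant between them. By~\eqref{eq:flow}, $\Phi$ is a flow. For $d=1$ it is the SPD.

The iterated Typewise Sticky Particle Dynamics (TSPD) with step $\Delta>0$ recomputes the velocities at multiples of $\Delta$ only: $\tPhi_\Delta(\x;0) := \x$ and
\begin{equation*}
  \tPhi_\Delta(\x;\ell\Delta+s) := \Pi(\y+s\tl(\y)), \qquad \y = \tPhi_\Delta(\x;\ell\Delta), \quad s \in [0,\Delta], \quad \ell = 0, 1, \ldots
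\end{equation*}

\subsubsection{Approximation of the system} Let $\mu[\x] \in \Ps(\R)^d$ be the vector of empirical measures $\frac1n\sum_k \delta_{x_{\gamma:k}}$. The particle approximations of~\eqref{eq:syst} are the vectors of CDFs
\begin{equation*}
  \bu_n[\x](t,\cdot) := H*\mu[\Phi(\x;t)], \qquad \tilde{\bu}_{n,\Delta}[\x](t,\cdot) := H*\mu[\tPhi_\Delta(\x;t)].
\end{equation*}
Errors are measured with the sum of the Wasserstein distances of order $1$,
\begin{equation*}
  \Wd(\bm,\bm') := \|H*\bm-H*\bm'\|_{\Ls^1(\R)^d} = \sum_{\gamma=1}^d \|H*m^\gamma-H*m'^\gamma\|_{\Ls^1(\R)}.
\end{equation*}
The $\Ls^1(\R)$ distance between two CDFs equals the $\Ls^1(0,1)$ distance between their pseudo-inverses $F^{-1}(v) := \inf\{x : F(x) \geq v\}$. In particular,
\begin{equation}\label{eq:W1}
  \forall \x,\y \in D_n^d, \qquad \Wd(\mu[\x],\mu[\y]) = \|\x-\y\|_1.
\end{equation}

The solution $\bu$ of~\eqref{eq:syst} is the entropy solution if $d=1$, and the semigroup solution of~\cite[Definition~8.2.5]{jr} if $d \geq 2$. It enters our proof only through the following qualitative statement; see also Remark~\ref{rk:cauchy}.

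\begin{theo}[{\cite{bregre} and~\cite[Lemma~8.2.3]{jr} for $d=1$; \cite[Theorem~2.6.5]{jr} for $d \geq 2$}]\label{theo:cv}
  Define $\chi_N\bm \in D_N^d$ by
  \begin{equation}\label{eq:chi}
    (\chi_N\bm)_{\gamma:k} := (N+1)\int_{(2k-1)/(2N+2)}^{(2k+1)/(2N+2)} (H*m^\gamma)^{-1}(v)\,\dd v.
  \end{equation}
  For all $t \geq 0$, $\bu_N[\chi_N\bm](t,\cdot)$ converges almost everywhere to $\bu(t,\cdot)$ as $N \to +\infty$.
\end{theo}

\section{Error estimate for driven paths}\label{s:error}

\subsection{Derivative of the convex hull} A \emph{cluster} of $\x \in D_n^d$ is a maximal set of particles with the same type and the same position. Let $A[\x]$ be the matrix which replaces each coordinate of an array by its average over the corresponding cluster. This matrix is symmetric and doubly stochastic.

\begin{lem}\label{lem:Pi}
  The map $\Pi$ has the following properties.
  \begin{enumerate}[label=(\roman*), ref=\roman*]
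    \item\label{it:der} If $r \mapsto \xi(r)$ is Lipschitz continuous, then so is $\y(r) := \Pi\xi(r)$, and $\y'(r) = A[\y(r)]\xi'(r)$ for almost all $r$.
    \item\label{it:con} For all arrays $\xi$ and $\eta$, $\|\Pi\xi-\Pi\eta\|_1 \leq \|\xi-\eta\|_1$.
    \item\label{it:gap} Let $\x \in D_n^d$, $h \geq 0$ and $\y = \Pi(\x+h\bg)$ with $\bg$ admissible. Then $\|\y-\x\|_\infty \leq \LC h$, and $\rho_{pq}(\y) \leq \rho_{pq}(\x) - \LUSH h$ for every pair.
  \end{enumerate}
\end{lem}
\begin{proof}
  Taking convex hulls does not increase uniform distances, so $\Pi$ is Lipschitz continuous. A function meets its convex hull at both ends of each maximal interval on which the hull is affine, whence $\Pi\xi = A[\Pi\xi]\xi$. For each of the finitely many possible matrices $A$, the Lipschitz function $\y-A\xi$ thus vanishes on the set $\{r : A[\y(r)]=A\}$, and so does its derivative almost everywhere on this set. This is~\eqref{it:der}. We get~\eqref{it:con} by integrating along the segment from $\xi$ to $\eta$. We get~\eqref{it:gap} by integrating along $\xi(r) = \x+r\bg$, since $\Pi\x=\x$ and every $A\bg$ is admissible.
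\end{proof}

\subsection{Driven paths and stable schemes} Let $s \mapsto \bg(s)$ be a right continuous, piecewise constant family of admissible arrays, with finitely many jumps on bounded intervals. We say that $\y : [0,+\infty) \to D_n^d$ is \emph{driven by $\bg$} if
\begin{equation*}
  \y(s+h) = \Pi\big(\y(s)+h\bg(s)\big) \qquad \text{whenever $\bg$ is constant on $[s,s+h)$.}
\end{equation*}
By Lemma~\ref{lem:Pi}~\eqref{it:gap}, along such a path particles move at speed at most $\LC$ and gaps decrease at rate at least $\LUSH$. The \emph{defect} of the path is
\begin{equation*}
  R_t(\y) := \int_0^t \|\bg(s)-\tl(\y(s))\|_1\,\dd s.
\end{equation*}
By~\eqref{eq:flow}, the MSPD and the iterated TSPD are driven paths. The MSPD has no defect.

\begin{lem}\label{lem:error}
  Let $T_h : D_n^d \to D_n^d$, $h>0$, be maps such that:
  \begin{enumerate}[label=(\alph*), ref=\alph*]
    \item\label{it:a} $\|T_h\x-\x\|_\infty \leq \LC h$;
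    \item\label{it:b} $T_h\x = \Pi(\x+h\tl(\x))$ if $|\rho_{pq}(\x)| > 2\LC h$ for every pair;
    \item\label{it:c} all the iterates $T_h^M$, $M \geq 0$, are $\Stab$-Lipschitz continuous for $\|\cdot\|_1$.
  \end{enumerate}
  Then, for every driven path $\y$, every $\x \in D_n^d$ and every $t>0$,
  \begin{equation*}
    \limsup_{M \to +\infty} \|T_{t/M}^M\x-\y(t)\|_1 \leq \Stab\big(\|\x-\y(0)\|_1 + R_t(\y)\big).
  \end{equation*}
\end{lem}
\begin{proof}
  Put $h = t/M$ and $\y_\ell = \y(\ell h)$. Telescoping the sequence $T_h^{M-\ell}\y_\ell$ and using~\eqref{it:c}, we obtain
  \begin{equation*}
    \|T_h^M\x-\y(t)\|_1 \leq \Stab\|\x-\y(0)\|_1 + \Stab\sum_{\ell=0}^{M-1}\|T_h\y_\ell-\y_{\ell+1}\|_1.
  \end{equation*}
  Call $\ell$ \emph{good} if $\bg$ is constant on $[\ell h,(\ell+1)h)$ and $|\rho_{pq}(\y_\ell)| > 2\LC h$ for every pair. No gap vanishes during a good step, so $\tl(\y(s))$ is constant there too. By~\eqref{it:b} and Lemma~\ref{lem:Pi}~\eqref{it:con}, the corresponding term is at most
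  \begin{equation*}
    h\|\bg(\ell h)-\tl(\y_\ell)\|_1 = R_{(\ell+1)h}(\y)-R_{\ell h}(\y).
  \end{equation*}
  Each jump of $\bg$ spoils at most one step. Each pair spoils at most $1+4\LC/\LUSH$ steps, because its gap drops by at least $\LUSH h$ per step. The number of other terms is therefore bounded independently of $M$, and by~\eqref{it:a} each is at most $2d\LC h$.
\end{proof}

We say that $\Stab_1$ is a \emph{stability constant} if $\|\Phi(\x;t)-\Phi(\x';t)\|_1 \leq \Stab_1\|\x-\x'\|_1$ for all $n \geq 1$, $\x,\x' \in D_n^d$ and $t \geq 0$. In this case the maps $T_h = \Phi(\cdot;h)$ satisfy the assumptions of Lemma~\ref{lem:error}, and $T_{t/M}^M = \Phi(\cdot;t)$. This gives the following estimate.

\begin{cor}\label{cor:error}
  For every stability constant $\Stab_1$, every driven path $\y$, every $\x \in D_n^d$ and every $t \geq 0$,
  \begin{equation*}
    \|\Phi(\x;t)-\y(t)\|_1 \leq \Stab_1\big(\|\x-\y(0)\|_1+R_t(\y)\big).
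  \end{equation*}
\end{cor}

\section{Stability of the MSPD}\label{s:stab}

When $d=1$, Lemma~\ref{lem:Pi}~\eqref{it:con} shows that $1$ is a stability constant. In this section we assume that $d \geq 2$, and we set
\begin{equation*}
  \theta := \frac{\LLC}{\LUSH}, \qquad \kappa := \mathrm{e}^{\theta(d-1)}, \qquad \Stab_* := \kappa(1+\theta d)\exp\big(2\theta^2\kappa d(d-1)\big).
\end{equation*}

\begin{prop}\label{prop:stab}
  The number $\Stab_*$ is a stability constant.
\end{prop}
\begin{proof}
  We replace the indicator functions in the definition of $\tl$ by ramps:
  \begin{equation}\label{eq:scheme}
    \sigma^h_{pq}(\x) := \min\left\{1,\frac{\rho_{pq}(\x)^+}{\LUSH h}\right\}, \qquad T_h\x := \Pi\big(\x+hV(\sigma^h(\x))\big).
  \end{equation}
  These maps satisfy~\eqref{it:a} by Lemma~\ref{lem:Pi}~\eqref{it:gap}, and~\eqref{it:b} because $\LUSH \leq 2\LC$. Lemma~\ref{lem:scheme} below gives~\eqref{it:c} with $\Stab = \Stab_*$. Applying Lemma~\ref{lem:error} to the MSPD started from $\x'$, we get
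  \begin{equation*}
    \limsup_{M \to +\infty}\|T_{t/M}^M\x-\Phi(\x';t)\|_1 \leq \Stab_*\|\x-\x'\|_1.
  \end{equation*}
  The case $\x'=\x$ shows that $T_{t/M}^M\x$ converges to $\Phi(\x;t)$, and the general case is then the desired inequality.
\end{proof}

\begin{lem}\label{lem:scheme}
  For all $h>0$ and $M \geq 0$, the map $T_h$ of~\eqref{eq:scheme} satisfies
  \begin{equation*}
    \forall \x,\x' \in D_n^d, \qquad \|T_h^M\x-T_h^M\x'\|_1 \leq \Stab_*\|\x-\x'\|_1.
  \end{equation*}
\end{lem}
\begin{proof}
  \emph{Step 1: linearisation.} For $r \in [0,1]$ and $0 \leq \ell \leq M$, let $\x^\ell(r) := T_h^\ell((1-r)\x+r\x')$. The functions $\x^\ell$, $\sigma^h(\x^\ell)$ and $V(\sigma^h(\x^\ell))$ are Lipschitz continuous in $r$. For almost every $r \in (0,1)$, they are all differentiable and the formula of Lemma~\ref{lem:Pi}~\eqref{it:der} holds at each step. Fix such an $r$ and put $z^\ell_p := |\partial_r x^\ell_p|$. It suffices to prove that $\|z^M\|_1 \leq \Stab_*\|z^0\|_1$, since $\|z^0\|_1 = \|\x-\x'\|_1$ and we may then integrate in $r$.

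  Define
  \begin{equation*}
    F_\ell(p) := \{q : \rho_{pq}(\x^\ell)>0\}, \qquad E_\ell(p) := F_\ell(p) \setminus F_{\ell+1}(p).
  \end{equation*}
  These are the particles that $p$ has yet to cross, and those that it crosses during step $\ell$. Each gap drops by at least $\LUSH h$ per step. Hence $F_{\ell+1}(p) \subset F_\ell(p)$, and if a pair does not cross during step $\ell$, then either $\rho_{pq}(\x^\ell) \leq 0$ or $\rho_{pq}(\x^\ell) > \LUSH h$. For such a pair, $\sigma^h_{pq}(\x^\ell)$ takes one of its extreme values $0$ and $1$, so its derivative vanishes. For $q \in E_\ell(p)$, this derivative is at most $(z^\ell_p+z^\ell_q)/(\LUSH h)$ in modulus. By~\eqref{eq:lipV} and Lemma~\ref{lem:Pi}~\eqref{it:der}, we deduce the coordinatewise inequality
  \begin{equation*}
    z^{\ell+1} \leq A_{\ell+1}B_\ell z^\ell, \qquad A_{\ell+1} := A[\x^{\ell+1}], \qquad (B_\ell z)_p := z_p+\frac{\theta}{n}\sum_{q \in E_\ell(p)}(z_p+z_q).
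  \end{equation*}
  The matrices $A_{\ell+1}$ and $B_\ell$ are symmetric with nonnegative entries. Define positive weights backwards in time by
  \begin{equation*}
    w^M := (1,\ldots,1), \qquad w^\ell := B_\ell A_{\ell+1}w^{\ell+1}.
  \end{equation*}
  Then $\sum_p w^\ell_p z^\ell_p$ is nonincreasing in $\ell$, so $\|z^M\|_1 \leq \|w^0\|_\infty\|z^0\|_1$. It remains to show that $\|w^0\|_\infty \leq \Stab_*$.

  \emph{Step 2: each weight is controlled by the sum of the weights.} We prove by backward induction that
  \begin{equation}\label{eq:key}
    \forall p, \qquad w^\ell_p \leq \mathrm{e}^{\theta|F_\ell(p)|/n}\bigg(1+\frac{\theta}{n}\sum_{q \in F_\ell(p)}w^\ell_q\bigg).
  \end{equation}
  This is clear for $\ell=M$. Assume it at rank $\ell+1$ and let $\bar w := A_{\ell+1}w^{\ell+1}$. The set $F_{\ell+1}(p)$ is a union of clusters of $\x^{\ell+1}$, and it depends on $p$ only through the cluster of $p$. Averaging over this cluster, we see that the inequality at rank $\ell+1$ also holds with $\bar w$ in place of $w^{\ell+1}$ on both sides. Therefore
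  \begin{equation*}
    w^\ell_p = \Big(1+\frac{\theta}{n}|E_\ell(p)|\Big)\bar w_p+\frac{\theta}{n}\sum_{q \in E_\ell(p)}\bar w_q \leq \mathrm{e}^{\theta|F_\ell(p)|/n}\bigg(1+\frac{\theta}{n}\sum_{q \in F_\ell(p)}\bar w_q\bigg),
  \end{equation*}
  because $F_\ell(p)$ is the disjoint union of $E_\ell(p)$ and $F_{\ell+1}(p)$. As $\bar w \leq w^\ell$, this proves~\eqref{eq:key}. Since $|F_\ell(p)| \leq (d-1)n$, it follows that
  \begin{equation}\label{eq:sup}
    \|w^\ell\|_\infty \leq \kappa S_\ell, \qquad \text{where} \quad S_\ell := 1+\theta\|w^\ell\|_1.
  \end{equation}

  \emph{Step 3: the sum grows only through crossings.} Let $c_\ell := n^{-2}\sum_p|E_\ell(p)|$. A pair crosses at most once, so $\sum_\ell c_\ell \leq d(d-1)$. Averaging preserves the sum of the weights and does not increase their maximum, whence
  \begin{equation*}
    \|w^\ell\|_1 \leq \|w^{\ell+1}\|_1+2\theta c_\ell\|w^{\ell+1}\|_\infty.
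  \end{equation*}
  With~\eqref{eq:sup}, this gives $S_\ell \leq (1+2\theta^2\kappa c_\ell)S_{\ell+1}$. Since $S_M = 1+\theta d$, we conclude that $\|w^0\|_\infty \leq \kappa S_0 \leq \Stab_*$.
\end{proof}

\section{Rate of convergence of the SPD, the MSPD and the iterated TSPD}\label{s:rate}

In this section, $d \geq 1$ and $\Stab_1$ is any stability constant. One may take $\Stab_1 = 1$ if $d=1$. If $d \geq 2$, one may take $\Stab_1 = \Stab_*$, which depends only on $d$ and $\LLC/\LUSH$, or the constant of~\cite{jr} in terms of which the results of~\cite{jr2} are stated.

\begin{theo}\label{theo:rate}
  Under Assumptions~{\rm (LC)} and~{\rm (USH)}, let $\bm \in \Ps(\R)^d$ and let $\bu$ be the solution of~\eqref{eq:syst}. For all $n \geq 1$, $\x \in D_n^d$, $\Delta>0$ and $t \geq 0$,
  \begin{align*}
    \|\bu(t,\cdot)-\bu_n[\x](t,\cdot)\|_{\Ls^1(\R)^d} & \leq \Stab_1\left(\Wd(\bm,\mu[\x])+\frac{td\LLC}{4n}\right),\\
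    \|\bu(t,\cdot)-\tilde{\bu}_{n,\Delta}[\x](t,\cdot)\|_{\Ls^1(\R)^d} & \leq \Stab_1\left(\Wd(\bm,\mu[\x])+\frac{td\LLC}{4n}+d(d-1)\LLC\Delta\right).
  \end{align*}
  If each $m^\gamma$ is supported in a bounded interval $[a^\gamma,b^\gamma]$, and $x_{\gamma:k} = (H*m^\gamma)^{-1}(\frac{2k-1}{2n})$ for all $\gamma$ and $k$, then
  \begin{equation*}
    \Wd(\bm,\mu[\x]) \leq \frac{1}{2n}\sum_{\gamma=1}^d(b^\gamma-a^\gamma).
  \end{equation*}
\end{theo}

The bounds of~\cite[Theorems~3.1 and~4.4]{jr2} have $n$ in place of $4n$, and an additional factor $\lceil 2\LC/\LUSH \rceil$ in front of $\Delta$.

\begin{proof}
  Both error estimates are instances of Proposition~\ref{prop:rate} below, and we only have to bound the defects. The MSPD has none. The iterated TSPD $\y$ is driven by $\bg(s) = \tl(\y(s_\Delta))$, where $s_\Delta := \Delta\lfloor s/\Delta \rfloor$. The indicator $\sigma_{pq}(\y(s))$ changes value at most once, so it differs from $\sigma_{pq}(\y(s_\Delta))$ during a time at most $\Delta$. By~\eqref{eq:lipV},
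  \begin{equation*}
    R_t(\y) \leq \frac{\LLC}{n^2} \cdot dn \cdot (d-1)n \cdot \Delta = d(d-1)\LLC\Delta.
  \end{equation*}
  In the last assertion, the empirical CDF of type $\gamma$ is $\frac1n|\{k : \frac{2k-1}{2n} \leq H*m^\gamma(x)\}|$ at the point $x$. It differs from $H*m^\gamma(x)$ by at most $1/(2n)$, and not at all outside $[a^\gamma,b^\gamma]$.
\end{proof}

\begin{prop}\label{prop:rate}
  For every driven path $\y$ in $D_n^d$ and every $t \geq 0$,
  \begin{equation*}
    \|\bu(t,\cdot)-H*\mu[\y(t)]\|_{\Ls^1(\R)^d} \leq \Stab_1\left(\Wd(\bm,\mu[\y(0)])+R_t(\y)+\frac{td\LLC}{4n}\right).
  \end{equation*}
\end{prop}
\begin{proof}
  Let $K \geq 1$ and $N = Kn$. Denote by $\hat\xi$ the array, with $N$ particles per type, obtained by repeating each coordinate of $\xi$ exactly $K$ times. This operation leaves $Q_\xi$, $\|\xi\|_1$ and the empirical measures unchanged. In particular it commutes with $\Pi$, so if $\y$ is driven by $\bg$, then $\hat\y$ is driven by $\hat\bg$. We claim that
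  \begin{equation}\label{eq:rep}
    \forall \x \in D_n^d, \qquad \big\|\tl(\hat\x)-\widehat{\tl(\x)}\big\|_1 \leq \frac{d\LLC}{4n}.
  \end{equation}
  Indeed, the copies of a particle $p = \gamma:k$ have the same ranks $\omega_p^\beta$ as $p$. On $J = [(k-1)/n,k/n]$, consider the function
  \begin{equation*}
    f(v) := \lambda^\gamma(\omega_p^1,\ldots,\omega_p^{\gamma-1},v,\omega_p^{\gamma+1},\ldots,\omega_p^d)-V_p(\sigma(\x)),
  \end{equation*}
  which is $\LLC$-Lipschitz continuous and has mean zero. If $J_1,\ldots,J_K$ divide $J$ into equal intervals, the copies of $p$ contribute $\sum_j|\int_{J_j}f| \leq \int_J|f|$ to the left-hand side of~\eqref{eq:rep}. Changing the sign of $f$ if necessary, we may assume that $\{f>0\}$ has measure at most $1/(2n)$. Each component $I$ of this set has an endpoint at which $f$ vanishes, so $\int_I f \leq \LLC|I|^2/2$. Hence $\int_J|f| = 2\int_J f^+ \leq \LLC/(4n^2)$, and summing over $p$ gives~\eqref{eq:rep}.

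  As a consequence, $R_t(\hat\y) \leq R_t(\y)+td\LLC/(4n)$. Corollary~\ref{cor:error} in $D_N^d$ and~\eqref{eq:W1} now yield, for all $\x' \in D_N^d$,
  \begin{equation}\label{eq:compare}
    \begin{aligned}
      & \|\bu_N[\x'](t,\cdot)-H*\mu[\y(t)]\|_{\Ls^1(\R)^d}\\
      & \qquad \leq \Stab_1\left(\Wd(\mu[\x'],\mu[\y(0)])+R_t(\y)+\frac{td\LLC}{4n}\right).
    \end{aligned}
  \end{equation}
  We take $\x' = \chi_N\bm$ and let $K \to +\infty$. By Theorem~\ref{theo:cv} and Fatou's lemma, the proposition follows once we know that $\Wd(\mu[\chi_N\bm],\bm) \to 0$.

  We may assume that $\Wd(\bm,\mu[\y(0)])$ is finite, so that $G := (H*m^\gamma)^{-1}$ belongs to $\Ls^1(0,1)$ for each $\gamma$. The pseudo-inverse of the empirical CDF of type $\gamma$ in $\chi_N\bm$ is the step function $G_N$ whose value on $((k-1)/N,k/N]$ is the average~\eqref{eq:chi}. The linear map $G \mapsto G_N$ has norm at most $(N+1)/N$ on $\Ls^1(0,1)$, and $G_N \to G$ uniformly when $G$ is continuous on $[0,1]$. By density, $G_N \to G$ in $\Ls^1(0,1)$, as required.
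\end{proof}

\begin{rk}\label{rk:cauchy}
  Theorem~\ref{theo:cv} only serves to name the limit. Given $\x \in D_n^d$ and $\x' \in D_{n'}^d$, replicate $\x$ into a configuration of $D_{nn'}^d$, and use~\eqref{eq:compare} to compare the MSPD started there with each of $\Phi(\x;\cdot)$ and $\Phi(\x';\cdot)$. This gives
  \begin{equation*}
    \|\bu_n[\x](t,\cdot)-\bu_{n'}[\x'](t,\cdot)\|_{\Ls^1(\R)^d} \leq \Stab_1\left(\Wd(\mu[\x],\mu[\x'])+\frac{td\LLC}{4}\Big(\frac1n+\frac1{n'}\Big)\right).
  \end{equation*}
  For data with finite first order moments, the existence of the limit thus also follows from our argument.
\end{rk}

\begin{rk}
  The Burgers example of~\cite[Remark~3.3]{jr2} shows that the factor $1/4$ cannot be lowered. Take $\lambda^\gamma(\bu) = u^\gamma-2\gamma$, $m^\gamma = \delta_0$ and $\x = 0$. Then $\LLC = 1$, and $1$ is a stability constant because the types do not interact. The particle $\gamma:k$ is located at $t(\frac{2k-1}{2n}-2\gamma)$, while the pseudo-inverse of $u^\gamma(t,\cdot)$ is $v \mapsto t(v-2\gamma)$. The error is exactly $td/(4n)$, so the first estimate of Theorem~\ref{theo:rate} is an equality for all $d$, $n$ and $t$.
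\end{rk}

\begin{thebibliography}{99}

\bibitem{baibre}
P.~Baiti and A.~Bressan.
\newblock The semigroup generated by a Temple class system with large data.
\newblock {\em Differential Integral Equations}, 10:401--418, 1997.

\bibitem{bianbres}
S.~Bianchini and A.~Bressan.
\newblock Vanishing viscosity solutions of nonlinear hyperbolic systems.
\newblock {\em Ann. of Math. (2)}, 161:223--342, 2005.

\bibitem{bregre}
Y.~Brenier and E.~Grenier.
\newblock Sticky particles and scalar conservation laws.
\newblock {\em SIAM J. Numer. Anal.}, 35:2317--2328, 1998.

\bibitem{bressan}
A.~Bressan.
\newblock {\em Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem}.
\newblock Oxford University Press, 2000.

\bibitem{brecol}
A.~Bressan and R.~M. Colombo.
\newblock The semigroup generated by $2 \times 2$ conservation laws.
\newblock {\em Arch. Rational Mech. Anal.}, 133:1--75, 1995.

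\bibitem{dafermos}
C.~M. Dafermos.
\newblock Polygonal approximations of solutions of the initial value problem for a conservation law.
\newblock {\em J. Math. Anal. Appl.}, 38:33--41, 1972.

\bibitem{jr}
B.~Jourdain and J.~Reygner.
\newblock A multitype sticky particle construction of Wasserstein stable semigroups solving one-dimensional diagonal hyperbolic systems with large monotonic data.
\newblock {\em J. Hyperbolic Differ. Equ.}, 13, 2016. Numbering follows arXiv:1501.01498.

\bibitem{jr2}
B.~Jourdain and J.~Reygner.
\newblock Optimal convergence rate of the multitype sticky particle approximation of one-dimensional diagonal hyperbolic systems with monotonic initial data.
\newblock {\em Discrete Contin. Dyn. Syst.}, 36, 2016. Numbering follows arXiv:1507.01085.

\bibitem{lucier}
B.~J. Lucier.
\newblock A moving mesh numerical method for hyperbolic conservation laws.
\newblock {\em Math. Comp.}, 46:59--69, 1986.

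\bibitem{natsav}
L.~Natile and G.~Savar\'e.
\newblock A Wasserstein approach to the one-dimensional sticky particle system.
\newblock {\em SIAM J. Math. Anal.}, 41:1340--1365, 2009.

\end{thebibliography}

\end{document}
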